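\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Interval maps without Lyapunov exponents: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olivares-Vinales showed that conjugating the Fibonacci tent map by a homeomorphism with a non-flat critical point produces an invariant measure that has no Lyapunov exponent, either as an integral or pointwise. We derive his theorem in full from the recursion defining the kneading sequence and Birkhoff's ergodic theorem. No description of the post-critical set or of its invariant measure is needed.
\end{abstract}

\maketitle

\section{Introduction}

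The ergodic theory of non-uniformly expanding interval maps usually starts from a measure with positive Lyapunov exponent, as in the work of Ledrappier \cite{Led81}, Dobbs \cite{Dob14} and Lima \cite{Lim20}. For smooth maps the exponent is always defined, and Przytycki \cite{Prz93} showed that for an ergodic measure it can be negative only on an attracting cycle. When the derivative is unbounded, the exponent can be $+\infty$, see Pedreira and Pinheiro \cite{PP22}. It can also be undefined: Dobbs \cite[Proposition 43]{Dob14} gave an example with a flat critical point, and Olivares-Vinales \cite{OV23} gave examples with non-flat critical points, conjugate to the Fibonacci tent map.

The proof in \cite{OV23} rests on the covers of the post-critical set by towers of intervals due to Lyubich and Milnor \cite{LM93}. It identifies the closest returns of the turning point, finds their asymptotic size, computes the measure of every floor, and bounds the passage times from one level to the next. Olivares-Vinales and Yoo \cite{OY26} recently built such towers for Fibonacci-like maps and extended the theorem to them by the same route. We know of no other proof.

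In this paper we replace that analysis by two short estimates read off from the kneading sequence. The statements about the measure then follow from the pointwise ones, and no integral has to be estimated.

\subsection{Statement of results}
Put $I:=[-1,1]$. We write $A\asymp B$ when $A/B$ stays between two positive constants. Let $g\colon I\to I$ be continuous, and suppose that
\[
|g'(x)|\asymp|x-p|^{\beta^\pm}\qquad\text{for small }\pm(x-p)>0 .
\]
The point $p$ is a \emph{Lorenz-like singularity} if both exponents lie in $(-1,0)$. It is a \emph{non-flat critical point} if $g'(p)=0$ and both exponents are positive.

For a unimodal map $f$, let $\cS(f)$ consist of the turning point and the zeros of $f'$. The map is \emph{$C^\omega$-unimodal} if it is analytic off $\cS(f)$. Write $\cO_f(x):=\{f^n(x):n\ge0\}$. The \emph{Lyapunov exponent} of an invariant probability measure $\nu$ and the \emph{pointwise Lyapunov exponent} at $x$ are
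\[
\chi_\nu(f):=\int\log|f'|\,d\nu,\qquad
\chi_f(x):=\lim_{n\to\infty}\frac1n\log|(f^n)'(x)| .
\]
We allow the values $\pm\infty$. Thus $\chi_\nu(f)$ is undefined exactly when the positive and negative parts of $\log|f'|$ both have infinite integral. As in \cite{OV23}, the definition of $\chi_f(x)$ applies only when $\cO_f(x)\cap\cS(f)=\emptyset$.

Let $T(x):=\lambda(1-|x|)-1$ be the Fibonacci tent map of $I$ (see \S\ref{ss:fib}), let $X:=\overline{\cO_T(0)}$, and let $\mu_P$ be the ergodic $T$-invariant probability measure on $X$. Its uniqueness will play no role.

\begin{theo}[Olivares-Vinales \cite{OV23}]\label{thm:main}
Let $h$ be a homeomorphism of $I$ that is analytic on $I\setminus\{0\}$ and whose only critical point is a non-flat one at $0$. Put
\[
f:=h\circ T\circ h^{-1},\qquad \tilde c:=h(0),\qquad \tilde\mu_P:=h_*\mu_P .
\]
Then $f$ is $C^\omega$-unimodal, $\tilde c$ is a Lorenz-like singularity of $f$, and the following hold.
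\begin{enumerate}
\item The exponent $\chi_{\tilde\mu_P}(f)$ is undefined.
\item Let $y\in\overline{\cO_f(\tilde c)}$. If $\cO_f(y)$ avoids $\cS(f)$, the limit $\chi_f(y)$ does not exist. Otherwise $\chi_f(y)$ is undefined.
\item The function $\log\dist(\cdot,\cS(f))$ is not in $L^1(\tilde\mu_P)$.
\item The singularity is exponentially recurrent:
\[
0<\limsup_{n\to\infty}\frac{-\log|f^n(\tilde c)-\tilde c|}{n}<+\infty .
\]
\end{enumerate}
\end{theo}

If $h$ reverses orientation, the turning point of $f$ is a minimum. This makes no difference below.

The argument uses little about the Fibonacci combinatorics, and it also gives the following. Kneading maps are recalled in \S\ref{ss:knead}.

\begin{theo}\label{thm:gen}
Theorem \ref{thm:main} holds for every tent map whose kneading map satisfies $k-B\le Q(k)\le k-2$ for some integer $B\ge2$ and all $k\ge2$, with $\mu_P$ any ergodic invariant probability measure on $X$.
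\end{theo}

The case $Q(k)=\max\{0,k-d\}$ is \cite[Corollary 1.6]{OY26}.

\subsection{Example}
For $h(x)=x^3$ we get $f(y)=(\lambda-1-\lambda|y|^{1/3})^3$. Here $|f'(y)|\asymp|y|^{-2/3}$ near $0$, and the critical points are $\pm(1-1/\lambda)^3$. At the points of item (2) whose orbits avoid $\cS(f)$, the proof shows that $\frac1n\log|(f^n)'|$ has upper limit $\log\lambda>0$ and lower limit at most $0$.

\subsection{Strategy and organization}
In \S\ref{s:prelim} we recall the kneading sequence and relate its repetitions to the size of $T^n(0)$.

In \S\ref{s:upper} we show that every orbit in $X$ comes exponentially close to $0$. The reason is that each initial word of the kneading sequence recurs with gaps at most proportional to its length. Below, $S(0),S(1),S(2),\ldots$ are the Fibonacci numbers $1,2,3,5,\ldots$

\begin{prop}\label{prop:upper}
For every $x\in X$ and $k\ge0$ there is $0\le n<S(k+1)$ such that $|T^n(x)|\le2\lambda^{-S(k)}$. In particular, if $x\in X$ and $0\notin\cO_T(x)$, then
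\begin{equation}\label{eq:close}
|T^n(x)|\le2\lambda^{-n/2}\qquad\text{for infinitely many }n.
\end{equation}
\end{prop}

In \S\ref{s:lower} we show that the turning point returns no faster than exponentially. The proof does not need to know which returns are the closest ones.

\begin{prop}\label{prop:lower}
For every $n\ge1$ we have $|T^n(0)|\ge(\lambda-1)\lambda^{-24n}>0$.
\end{prop}

In \S\ref{s:main} we deduce Theorem \ref{thm:main}. Proposition \ref{prop:upper} gives item (2), and then items (1) and (3) through Birkhoff's theorem, the only outside result we use. The two propositions together give item (4). The changes needed for Theorem \ref{thm:gen} are in \S\ref{s:gen}.

Several ingredients come from earlier work. The chain rule computation in \S\ref{s:main}, and the comparison of two subsequences for item (2), are those of \cite[\S5 and \S7]{OV23}. Bruin and Luzzatto \cite[proof of Proposition 1]{BL04} had already used exponentially close approaches to a critical point to separate upper and lower exponents. The first step of \S\ref{s:lower} is a one-sided form of a recursion in \cite[\S3.2]{OV23}. Lemma \ref{lem:basic} and the splitting of a kneading sequence into initial words are standard devices of kneading theory, for which see \cite[Chapter 6]{BB04}. Our contribution is to show that these devices give the two propositions directly, and that the two propositions suffice. We do not recover the exact measures and sharp asymptotics found along the way in \cite{OV23}, which are not part of the theorem.

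\section{Preliminaries}\label{s:prelim}

\subsection{The kneading sequence}\label{ss:knead}
Let $T(x)=\lambda(1-|x|)-1$ with $\lambda\in(1,2]$, and put $c_n:=T^n(0)$. Thus $c_0=0$ and $c_1=\lambda-1>0$. The \emph{kneading sequence} $e_1e_2\ldots$ has $e_n=1$ or $e_n=0$ according as $T^n$ is positive or negative immediately to the right of $0$. In particular, $c_n\ge0$ if $e_n=1$, and $c_n\le0$ if $e_n=0$.

\begin{lemm}\label{lem:basic}
Let $n\ge0$ and $j\ge1$.
\begin{enumerate}
\item[(a)] If $e_{n+i}=e_i$ for all $0<i<j$, then $|c_n|\le2\lambda^{-j}$.
\item[(b)] If $e_{n+j}\ne e_j$, then $|c_j|+|c_{n+j}|\le\lambda^j|c_n|$.
\end{enumerate}
\end{lemm}

\begin{proof}
The map $T$ multiplies the distance between two points by at most $\lambda$, and by exactly $\lambda$ if both lie in $[-1,0]$ or both lie in $[0,1]$. In (a) the latter applies to $c_i$ and $c_{n+i}$ for all $0\le i<j$, including $i=0$ because $c_0=0$. Hence $\lambda^j|c_n|=|c_{n+j}-c_j|\le2$. In (b) the point $0$ lies between $c_j$ and $c_{n+j}$, so $|c_j|+|c_{n+j}|=|c_{n+j}-c_j|\le\lambda^j|c_n|$.
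\end{proof}

For a binary word $W$, let $W'$ be $W$ with its last letter changed. Given integers $0\le Q(k)<k$ for $k\ge1$, put
\[
S(0):=1,\qquad S(k):=S(k-1)+S(Q(k)),\qquad W_k:=e_1\ldots e_{S(k)} .
\]
Note that $S(k)<S(k+1)\le2S(k)$. The map $T$ has \emph{kneading map} $Q$ if
\begin{equation}\label{eq:Q}
W_k=W_{k-1}W_{Q(k)}'\qquad\text{for all }k\ge1 .
\end{equation}

\subsection{The Fibonacci tent map}\label{ss:fib}
By definition, this is the tent map with kneading map $Q(k)=\max\{0,k-2\}$. For it, $W_0=1$, $W_1=10$, and
\begin{equation}\label{eq:words}
S(k+2)=S(k+1)+S(k),\qquad W_{k+2}=W_{k+1}W_k'\qquad(k\ge0).
\end{equation}
Letter by letter, the last equation reads
\begin{equation}\label{eq:letters}
e_{S(k+1)+i}=e_i\quad\text{for }0<i<S(k),\qquad e_{S(k+2)}\ne e_{S(k)} .
\end{equation}
Until \S\ref{s:gen}, $T$ is this map.

\section{Proof of Proposition \ref{prop:upper}}\label{s:upper}

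Fix $k$, and call the four words $W_k$, $W_k'$, $W_{k+1}$, $W_{k+1}'$ \emph{blocks}. Each block has length at most $S(k+1)$ and begins with $e_1\ldots e_{S(k)-1}$. If $W$ is a concatenation of blocks, then so is $W'$. By \eqref{eq:words} and induction, every $W_m$ with $m\ge k$ is therefore a concatenation of blocks.

Given $p\ge0$, split into blocks a word $W_m$ of length at least $p+S(k+1)$. Some block starts at a position $p+n+1$ with $0\le n<S(k+1)$, and Lemma \ref{lem:basic}(a) gives
\[
|T^n(c_p)|=|c_{p+n}|\le2\lambda^{-S(k)} .
\]
So the closed set
\[
\Bigl\{x\in I:\min_{0\le n<S(k+1)}|T^n(x)|\le2\lambda^{-S(k)}\Bigr\}
\]
contains every $c_p$, and hence contains $X$. This is the first assertion.

For $x\in X$, let $n_k$ be the time obtained for each $k$. Since $n_k<2S(k)$, we have $|T^{n_k}(x)|\le2\lambda^{-n_k/2}$. Also $T^{n_k}(x)\to0$, so if $0\notin\cO_T(x)$, then $n_k$ takes infinitely many values. \qed

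\section{Proof of Proposition \ref{prop:lower}}\label{s:lower}

We begin with the Fibonacci times. Put $u_k:=\lambda^{S(k+1)}|c_{S(k)}|$. By \eqref{eq:letters}, Lemma \ref{lem:basic}(b) applies with $n=S(k+1)$ and $j=S(k)$, and gives $|c_{S(k)}|\le\lambda^{S(k)}|c_{S(k+1)}|$. This says that $u_k\le u_{k+1}$. Hence
\begin{equation}\label{eq:u}
u_k\ge u_0\ge\lambda-1\qquad\text{for all }k\ge0 .
\end{equation}

Now let $n\ge1$. Choose $k\ge1$ with $S(k-1)\le n<S(k)$, and put
\[
j_1:=S(k)-n,\qquad j_2:=S(k+2)-n=S(k+1)+j_1 .
\]
By \eqref{eq:letters}, $e_{j_1}=e_{j_2}$ while $e_{n+j_1}\ne e_{n+j_2}$. So $e_{n+j}\ne e_j$ for one $j\in\{j_1,j_2\}$, and then $n+j=S(m)$ with $m\in\{k,k+2\}$. Lemma \ref{lem:basic}(b) and \eqref{eq:u} give
\begin{equation}\label{eq:cn}
|c_n|\ge\lambda^{-j}|c_{S(m)}|\ge(\lambda-1)\lambda^{-S(m)-S(m+1)} .
\end{equation}
Finally, $S(m)+S(m+1)\le3S(k+2)\le24S(k-1)\le24n$. \qed

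\section{Proof of Theorem \ref{thm:main}}\label{s:main}

Away from $0$ the derivative $h'$ is continuous and does not vanish. So non-flatness and integration give $\alpha^+,\alpha^->0$ with
\begin{equation}\label{eq:h}
|h'(x)|\asymp|x|^{\alpha^\pm},\qquad |h(x)-\tilde c|\asymp|x|^{1+\alpha^\pm}\qquad\text{for }0<\pm x\le1 .
\end{equation}
Put $a:=\min\{\alpha^+,\alpha^-\}$ and $b:=\max\{\alpha^+,\alpha^-\}$. Then there is a constant $C$ such that
\begin{equation}\label{eq:log}
(1+b)\log|x|-C\le\log|h(x)-\tilde c|\le\log|x|+C\qquad\text{for }x\ne0 .
\end{equation}
If $x,T(x),\ldots,T^{n-1}(x)$ are nonzero, the chain rule for $f^n=h\circ T^n\circ h^{-1}$ gives
\begin{equation}\label{eq:chain}
|(f^n)'(h(x))|=\lambda^n\,\frac{|h'(T^n(x))|}{|h'(x)|} .
\end{equation}

\subsection*{The singularity}
Take $n=1$ in \eqref{eq:chain}. It shows that $\cS(f)=h(\{0\}\cup T^{-1}(0))$, and off this set $f$ is a composition of analytic maps. Since $T(0)\ne0$, it also shows that for small $\pm x>0$,
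\[
|f'(h(x))|\asymp|x|^{-\alpha^\pm}\asymp|h(x)-\tilde c|^{-\alpha^\pm/(1+\alpha^\pm)} .
\]
So $\tilde c$ is a Lorenz-like singularity.

\subsection*{Item (2)}
Write $y=h(x)$ with $x\in X$. The orbit of $y$ meets $\cS(f)$ exactly when $0\in\cO_T(x)$. In that case it passes through $\tilde c$, where $f$ has no derivative, and $\chi_f(y)$ is undefined. Otherwise, by \eqref{eq:chain},
\[
\frac1n\log|(f^n)'(y)|=\log\lambda+\frac1n\log|h'(T^n(x))|+o(1).
\]
The numbers $|h'(T^n(x))|$ are bounded. They do not tend to $0$, because $T^n(x)\to0$ would force $T(0)=0$. On the other hand, by \eqref{eq:close} and \eqref{eq:h}, they are $O(\lambda^{-an/2})$ along a subsequence. Therefore
\begin{equation}\label{eq:gap}
\begin{split}
\liminf_{n\to\infty}\frac1n\log|(f^n)'(y)|&\le\Bigl(1-\frac a2\Bigr)\log\lambda\\
&<\log\lambda=\limsup_{n\to\infty}\frac1n\log|(f^n)'(y)| .
\end{split}
\end{equation}

\subsection*{Items (1) and (3)}
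By Proposition \ref{prop:lower}, the point $0$ is not periodic, so the sets $T^{-n}(0)$, $n\ge0$, are pairwise disjoint. They all have the same $\mu_P$-measure, which must then be zero. Thus \eqref{eq:close} and \eqref{eq:gap} hold for $\tilde\mu_P$-almost every $y=h(x)$.

The measure $\tilde\mu_P$ is $f$-invariant and ergodic. Birkhoff's theorem says that if $\int\psi\,d\tilde\mu_P$ is defined in $[-\infty,+\infty]$, then $\frac1n\sum_{i=0}^{n-1}\psi\circ f^i$ converges to it almost everywhere. (The case of an infinite integral follows from the integrable case by truncation.)

For $\psi=\log|f'|$ these averages equal $\frac1n\log|(f^n)'|$. By \eqref{eq:gap}, almost everywhere they have no limit, finite or infinite. So the integral is undefined, which is item (1).

If $\psi=\log\dist(\cdot,\cS(f))$ were integrable, its averages would have a finite limit, and so $\psi(f^n(y))/n\to0$ for almost every $y=h(x)$. But by \eqref{eq:log} and \eqref{eq:close},
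\[
\psi(f^n(y))\le\log|h(T^n(x))-\tilde c|\le-\frac n2\log\lambda+\log2+C
\]
for infinitely many $n$. This proves item (3).

\subsection*{Item (4)}
By Proposition \ref{prop:lower} the orbit of $c_1$ avoids $0$, so \eqref{eq:close} holds for $x=c_1$. Since $f^n(\tilde c)=h(c_n)$, the two propositions and \eqref{eq:log} give
\[
\frac12\log\lambda\le\limsup_{n\to\infty}\frac{-\log|f^n(\tilde c)-\tilde c|}{n}\le24(1+b)\log\lambda .
\]
The proof of Theorem \ref{thm:main} is complete. \qed

\section{Proof of Theorem \ref{thm:gen}}\label{s:gen}

The combinatorics entered \S\ref{s:main} only through \eqref{eq:close} and Proposition \ref{prop:lower}, and any positive constants would do there in place of $1/2$ and $24$. We obtain both estimates from \eqref{eq:Q}.

In \S\ref{s:upper}, take as blocks the words $W_m$ and $W_m'$ with $k\le m<k+B$. They begin with $e_1\ldots e_{S(k)-1}$ and have length at most $2^{B-1}S(k)$. For $m\ge k+B$ we have $k\le Q(m)<m$, so by induction $W_m$ is a concatenation of blocks. The rest of \S\ref{s:upper} gives \eqref{eq:close} with $n/2^{B-1}$ in place of $n/2$.

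In \S\ref{s:lower}, let $k\ge1$ and $q:=Q(k+1)\le k-1$. Lemma \ref{lem:basic}(b) with $n=S(k)$ and $j=S(q)$ gives $u_k\ge\lambda^{S(k)}|c_{S(q)}|\ge u_q$, so \eqref{eq:u} follows by induction. Next, for $S(k-1)\le n<S(k)$, put
\[
j_1:=S(Q(k+B))-n>0,\qquad j_2:=S(k+B)-n .
\]
By \eqref{eq:Q} we again have $e_{j_1}=e_{j_2}$ and $e_{n+j_1}\ne e_{n+j_2}$. Hence \eqref{eq:cn} holds for some $m\le k+B$, and Proposition \ref{prop:lower} holds with $3\cdot2^{B+1}$ in place of $24$. \qed

\end{document}
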